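\documentclass[a4paper,11pt]{article}
\usepackage{geometry,enumerate,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Simplicial polytopes in codimension two:\\ the equivalence of flexing and folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simplicial $d$-polytope with $d\ge5$, we determine the generic infinitesimal motions of its graph in $\R^{d+1}$, and we prove a sharp lower bound for $g_2-g_1$.
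\end{abstract}

\tableofcontents

\section*{Introduction}

The graph of a simplicial $d$-polytope is rigid in $\R^d$ when $d\ge3$, and this accounts for the lower bound $g_2\ge0$ on its number of edges. With one more dimension to move in, the graph need not be rigid. Two polytopes glued along a facet can be folded about that facet, and a ring of simplices with a common face of codimension two can be folded like paper around a vertex. The problem is to decide whether anything else can happen.

Call a set of vertices \emph{hollow} if it is not a face, although all its subsets with at most $d-2$ elements are faces. For $d\ge5$ the hollow simplices with $d-1$ or $d$ vertices cut the polytope into chambers. We prove that, for a generic placement in $\R^{d+1}$, each chamber moves as a rigid body, so that
\[
\frac{\text{infinitesimal motions}}{\text{trivial motions}}\ \cong\ \text{foldings along hollow simplices}
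\]
(Theorem \ref{main}). We also prove the inequality
\[
g_2-g_1\ \ge\ 3b-a,
\]
where $b$ and $a$ count the hollow sets with $d-1$ and $d$ elements respectively (Theorem \ref{ineq}). Neither result needs any further hypothesis on the polytope, and both fail for $d=4$. The main difficulty is that a chamber need not be convex or simply connected, so that one has to control motions which are many-valued around hollow simplices. We do this by replacing the face ring with a complex of cochains on the chambers. The key step is a null-homotopy for a Frobenius operation on its Koszul complex (Theorem \ref{null}).

The problem has the following history.

Rigidity in $\R^d$ is due to Whiteley \cite{Wh}, extending the theorems of Cauchy and Dehn. Kalai \cite{Ka} used it to reprove and extend Barnette's lower bound theorem, and Lee \cite{Lee} expressed it in terms of face rings. Nevo \cite{Ne} then conjectured stronger bounds for spheres without large missing faces; one of them is that $g_2\ge g_1$ when every missing face has at most $d-2$ vertices. Chudnovsky and Nevo \cite{CN} conjectured that the graph of a flag $(d-1)$-sphere is generically rigid in $\R^{d+1}$ for $d\ge5$. Lower bounds for $g_2$ of this kind, with smaller constants, were obtained by Novik and Zheng \cite{NZ}. All of these statements concern the case $a=b=0$. In that case our argument does not need convexity, and Section 8 deduces the inequality $g_2\ge g_1$ and the conjecture of Chudnovsky and Nevo. When hollow simplices are present our results are for polytopes only; we do not prove them for arbitrary spheres.

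Several of our tools come from other work. Filling in the simplices whose small faces are present is a device of Bagchi and Datta \cite{BD} and of Murai and Nevo \cite{MN}. Nagel \cite{Na} bounded the numbers of missing faces by means of graded Betti numbers, obtaining in particular $b\le g_2$. Murai, Novik and Zheng \cite{MNZ} related these numbers to socles, and Section 3 is a cochain version of that relation and of Hochster's formula. The idea of working with generic parameters in characteristic two, differentiating with respect to them, and proving that squares do not vanish is due to Papadakis and Petrotou \cite{PP}. It followed Adiprasito's work on generic Lefschetz theorems \cite{Ad}, and we use their theorem as an input. Finally, Theorem \ref{null} is an analogue of the fact that Frobenius annihilates the higher homotopy groups of a simplicial commutative ring; see \cite{BS}.

\section{Hollow simplices and chambers}

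Until Section 8, $P\subset\R^d$ is a simplicial $d$-polytope with $d\ge5$, with vertex set $V$ and boundary complex $L$. If $P$ has $f_0$ vertices and $f_1$ edges then
\[
g_1=f_0-d-1,\qquad g_2=f_1-df_0+\binom{d+1}2,
\]
so that $g_2-g_1=f_1-(d+1)f_0+\binom{d+2}2$. A \emph{missing face} is a minimal subset of $V$ not belonging to $L$. We write $L[W]$ for the subcomplex induced on a set $W$ of vertices, and similarly for other complexes.

\begin{definition}
A subset of $V$ is \emph{hollow} if it does not belong to $L$ but all its subsets with at most $d-2$ elements do. A \emph{hollow ridge} is a hollow set with $d-1$ elements, and a \emph{hollow facet} is one with $d$ elements. We write $b$ for the number of hollow ridges, $a$ for the number of hollow facets, and $X$ for the simplicial complex obtained by adding all of them to $L$.
\end{definition}

Thus the hollow ridges are the missing faces with $d-1$ vertices. A hollow facet either is a missing face or contains a hollow ridge.

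\begin{example}\label{ex}
A stacked polytope has $b=0$, $a=g_1$ and $g_2=0$. The free sum of an $m$-gon and a $(d-2)$-simplex $\sigma$ has $g_1=m-2$ and $g_2=1$. Its only hollow ridge is $\sigma$, and its hollow facets are the $m$ sets $\sigma\cup\{w\}$ with $w$ a vertex of the polygon.
\end{example}

\begin{proposition}
The inclusion of $V$ in $P$ extends linearly to an embedding of $|X|$ in $P$.
\end{proposition}

\begin{proof}
Two points with the same image would give a non-zero affine dependence whose positive and negative supports belong to $X$. Passing to a circuit conformal with it, we may assume that the two supports have at most $d+2$ elements together. One of them then has at most $\lfloor(d+2)/2\rfloor\le d-2$ elements, and so is a face of $P$. This is impossible, because a face does not meet the convex hull of the remaining vertices.
\end{proof}

We regard $|X|$ as a subset of $P$. The relative interiors of the hollow ridges and hollow facets lie in $\Int P$.

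\begin{definition}
The \emph{chambers} of $P$ are the components of $\Omega=P\setminus|X|$. The \emph{vertices} of a chamber are the members of $V$ in its closure.
\end{definition}

Fix a triangulation of $P$ in which every simplex of $X$ is a subcomplex and $|X|$ is a full subcomplex.

\begin{proposition}\label{walls}
The closure of a chamber contains a $(d-1)$-simplex $F$ of $X$ and, for each $w\in F$, a $(d-1)$-simplex $F_w$ of $X$ with $F\cap F_w=F\setminus\{w\}$. In particular a chamber has at least $d+1$ vertices.
\end{proposition}

\begin{proof}
Take the boundary mod $2$ of the sum of those $d$-simplices of the triangulation whose interiors lie in the chamber. It is a non-zero cycle supported on $|X|$, and is therefore the subdivision of a non-zero $(d-1)$-cycle of $X$. Choose $F$ and the $F_w$ from this cycle.
\end{proof}

Let $N$ be the union of the open stars, in our triangulation, of the vertices lying in $|X|$. Let $r\colon N\to|X|$ be the usual retraction, which rescales barycentric coordinates. For every $A\subseteq|X|$, straight lines give a strong deformation retraction of $r^{-1}(A)$ onto $A$. For $w\in V$ let $N_w$ be the inverse image under $r$ of the open star of $w$ in $X$, and for $G\subseteq V$ put
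\[
P_G=\Int P\cap\bigcap_{w\in G}N_w,\qquad \Omega_G=\Omega\cap P_G.
\]
The open set $P_G$ is contractible if $G\in X$ and is empty otherwise. If $\sigma$ is a hollow ridge or facet, then $P_G$ contains the relative interior of $\sigma$ when $G\subseteq\sigma$ and is disjoint from it otherwise.

The following vanishing result is the reason for removing the hollow simplices.

\begin{proposition}\label{dual}
Let $q$ be $1$ or $2$, and let $W\subseteq V$ have at most $d+1-q$ elements. With coefficients in any field,
\[
H^q\Bigl(\Omega,\bigcup_{w\notin W}\Omega_w\Bigr)=0.
\]
\end{proposition}

\begin{proof}
Regard $P$ as a subset of $S^d$, and let $Z=P\setminus\bigcup_{w\notin W}N_w$. This is a compact set with $Z\cap|X|=|X[W]|$. By excision and Alexander duality,
\[
H_q(\Omega,\Omega\setminus Z)\cong H_q(S^d\setminus|X[W]|,\,S^d\setminus Z)\cong\check H^{d-q}(Z,|X[W]|).
\]
It therefore suffices to show that $H^{d-q-1}(X[W])$ and $\check H^{d-q}(Z)$ vanish.

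If the first group were non-zero, then $W$ would have exactly $d+1-q$ elements and $X[W]$ would be the boundary of the simplex on $W$. But $W$ would then be a hollow ridge or facet, and so would belong to $X$.

The second group is $\tilde H_{q-1}(S^d\setminus Z)$. Let $E$ be the closed ball $S^d\setminus\Int P$. Using $r$, we can deform $S^d\setminus Z$ onto $(E\cup|X|)\setminus|X[W]|$. Since $E\setminus|L[W]|$ is contractible,
\[
\tilde H_*(S^d\setminus Z)\cong H_*\bigl(|X|\setminus|X[W]|,\,|L|\setminus|L[W]|\bigr)\cong H_*\bigl(X[V\setminus W],L[V\setminus W]\bigr).
\]
The last pair has no cells of dimension less than $d-2$, and $q-1<d-2$.
\end{proof}

\section{The Koszul complexes of the chambers}

We now assemble the cochains of the sets $\Omega_G$ into a complex of modules over a polynomial ring. The definitions make sense over any commutative ring, but until Section 7 we work over
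\[
k=\F_2(\theta_{iw}:0\le i\le d+1,\ w\in V),
\]
where the $\theta_{iw}$ are indeterminates. Let $S=k[x_w:w\in V]$ and $\theta_i=\sum_w\theta_{iw}x_w$. We call polynomial degree \emph{weight}, keeping the word \emph{degree} for cohomological degree. Weights are written as subscripts and degrees as superscripts. We write $k[X]$ and $k[L]$ for the face rings, and $k[G]=S/(x_w:w\notin G)$ for $G\subseteq V$.

\begin{definition}
For an open subset $O$ of $\Int P$, let
\[
B(O)=\bigoplus_m C^*(O\cap P_{\supp m};k)\,m,
\]
where $m$ runs over the monomials in $S$ and $C^*$ denotes singular cochains, with coboundary $\delta$. The variable $x_w$ acts by multiplying the monomial and restricting the cochain. We put $B=B(\Omega)$.
\end{definition}

There is a pointwise description. For a singular simplex $\gamma$ in $\Omega$, let $V(\gamma)$ be the set of $w$ such that $\gamma$ lies in $N_w$. An element of $B^p_j$ assigns to each singular $p$-simplex $\gamma$ an element of $k[V(\gamma)]_j$. The coboundary is formed by using the quotient maps $k[V(\gamma')]\to k[V(\gamma)]$ for the faces $\gamma'$ of $\gamma$.

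Let $\Omega'$ be the complement in $\Int P$ of the hollow ridges.

\begin{proposition}\label{filt}
The cohomology of $B(\Int P)$ is $k[X]$, in degree $0$. The restrictions
\[
B(\Int P)\to B(\Omega')\to B
\]
are surjective. The cohomology of the first kernel is $\bigoplus_\sigma k[\sigma]$, in degree $2$, and that of the second is $\bigoplus_\tau k[\tau]$, in degree $1$. Here $\sigma$ runs over the hollow ridges and $\tau$ over the hollow facets.
\end{proposition}

\begin{proof}
The first statement holds because $P_G$ is contractible for $G\in X$ and empty otherwise. The relative interiors of the hollow ridges are disjoint closed contractible submanifolds of $\Int P$ of codimension two. Those of the hollow facets are disjoint closed contractible submanifolds of $\Omega'$ of codimension one. Now apply the Thom isomorphism in each $P_G$; it is compatible with restriction.
\end{proof}

\begin{definition}
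For a complex $M$ of graded $S$-modules, let
\[
K^+(M)=M\otimes\Lambda(\eta_0,\dots,\eta_{d+1}),\qquad K(M)=M\otimes\Lambda(\eta_1,\dots,\eta_{d+1}),
\]
where each $\eta_i$ has degree $-1$ and weight $1$. The differential is $D=\delta+\kappa$, where $\kappa$ is the Koszul differential given by $\kappa\eta_i=\theta_i$. We abbreviate $K^+(B)$ and $K(B)$ to $K^+$ and $K$.
\end{definition}

We need the following known result. The first assertion is Reisner's theorem \cite{Re}. The second is a consequence of the strong Lefschetz theorem in characteristic two \cite{PP,KX}, since injectivity for one linear form implies injectivity for the generic form.

\begin{theorem}\label{lef}
Let $L$ be an $\F_2$-homology sphere of dimension $d-1$, with $d\ge5$. Then $\theta_1,\dots,\theta_d$ is a regular sequence on $k[L]$. If $A$ is the quotient ring, then $\theta_{d+1}\colon A_2\to A_3$ is injective.
\end{theorem}

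The Koszul cohomology of $k[G]$ with respect to $n\ge|G|$ generic linear forms is an exterior algebra on $n-|G|$ generators of degree $-1$ and weight $1$. Together with Proposition \ref{filt}, this gives the next two results.

\begin{proposition}\label{acyc}
We have $H^{-1}(K)_3=0$, and $H^{-s}(K)_j=0$ whenever $s\ge2$ and $3\le j\le s+3$.
\end{proposition}

\begin{proof}
For a hollow ridge or facet $G$, the complex $K(k[G])$ is acyclic in weights at least $3$. In these weights, therefore, $K$ has the same cohomology as $K(k[X])$. The kernel of $k[X]\to k[L]$ lies in weights at least $d-1\ge4$, so $H^{-s}(K(k[X]))_j$ injects into $H^{-s}(K(k[L]))_j$ when $j-s\le3$. By Theorem \ref{lef}, the latter group is zero for $s\ge2$ and for $(s,j)=(1,3)$.
\end{proof}

\begin{proposition}\label{euler}
The spaces $H^c(K^+)_2$ are finite-dimensional and vanish unless $-2\le c\le0$. Moreover
\[
\sum_c(-1)^c\dim H^c(K^+)_2=g_2-g_1+a-3b.
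\]
\end{proposition}

\begin{proof}
In weight $2$ the complex $K^+(k[X])$ lies in degrees $-2,-1,0$, and its Euler characteristic is
\[
\binom{d+2}2-(d+2)f_0+(f_0+f_1)=g_2-g_1.
\]
In the same weight, $K^+$ of the first kernel in Proposition \ref{filt} has cohomology of dimension $3b$, all in degree $0$. For the second kernel the cohomology has dimension $a$, all in degree $-1$. The result follows from the two long exact sequences.
\end{proof}

Our aim in the next three sections is to prove that $H^{-1}(K^+)_2=0$.

\section{Cocycles annihilated by the variables}

In this section we show that certain cocycles of $K$ are coboundaries as soon as their products with the variables are coboundaries in a coherent way.

\begin{definition}
Let $z\in K^c_j$ be a cocycle. A \emph{system of order $t$} on $z$ is a family of elements $z_T\in K^{c-|T|}_{j+|T|}$, indexed by the sets $T\subseteq V$ with $|T|\le t$, such that $z_\emptyset=z$ and
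\[
Dz_T=\sum_{w\in T}x_wz_{T\setminus\{w\}}.
\]
\end{definition}

\begin{proposition}\label{hoch}
Let $(c,j)$ be $(-1,2)$, $(0,1)$ or $(0,2)$. A cocycle in $K^c_j$ with a system of order $|V|$ is a coboundary.
\end{proposition}

\begin{proof}
Introduce exterior variables $\eps_w$ for $w\in V$, of degree $1$ and weight $-1$. Give $K\otimes\Lambda(\eps)$ the differential $D+\xi$, where $\xi=\sum_wx_w\eps_w$. A system of order $|V|$ gives a cocycle $\sum_Tz_T\eps_T$ of degree $c$ and weight $j$. If this cocycle is a coboundary, then so is $z$, as we see by putting every $\eps_w$ equal to zero. Filtering by the number $s$ of factors $\eta_i$, we reduce to proving that
\[
H^{c+s}\bigl(B\otimes\Lambda(\eps),\,\delta+\xi\bigr)_{j-s}=0\qquad(0\le s\le d+1).
\]

The complex $B\otimes\Lambda(\eps)$ is graded by $\Z^V$, with $x_w$ and $\eps_w$ contributing $1$ and $-1$ to the $w$-coordinate. If some coordinate of a multiweight is positive, then the corresponding summand is the cone of an isomorphism, namely multiplication by that variable, and so is acyclic. The remaining summands are
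\[
\eps_W\bigoplus_{G\subseteq V\setminus W}C^*(\Omega_G;k)\,x_G\eps_G,
\]
of weight $-|W|$. Apart from a shift by $|W|$, this is the augmented \v Cech complex of the open sets $\Omega_w$ with $w\notin W$. In weight $j-s$ we have $|W|=s-j\le d+1-j$, and the cohomology in degree $c+s$ is
\[
H^{c+j}\Bigl(\Omega,\bigcup_{w\notin W}\Omega_w\Bigr).
\]
In each of the three cases this vanishes by Proposition \ref{dual}.
\end{proof}

\begin{theorem}\label{socle}
\begin{enumerate}[\rm(i)]
\item $H^{-1}(K)_2=0$.
\item A cocycle in $K^0_1$ with a system of order $1$ is a coboundary.
\item A cocycle in $K^0_2$ with a system of order $2$ is a coboundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $z\in K^c_j$ has a system of order $t-1$. For $|T|=t$ the sum $\sum_{w\in T}x_wz_{T\setminus\{w\}}$ is a cocycle, so the system extends to order $t$ if $H^{c-t+1}(K)_{j+t}=0$. In (i) and (ii) the groups which arise are $H^{-s}(K)_{s+2}$ with $s\ge1$. In (iii) they are $H^{-s}(K)_{s+3}$ with $s\ge2$. They all vanish by Proposition \ref{acyc}, and Proposition \ref{hoch} applies.
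\end{proof}

\section{The Frobenius operation $\Phi$}

For $y\in B^p$, let $y^2\in B^p$ be the cochain obtained by squaring the value of $y$ on each singular simplex. In characteristic two this operation is additive and commutes with $\delta$. We extend it to the Koszul complexes.

\begin{definition}
The \emph{Frobenius operation} is the additive map $\Phi\colon K^+\to K^+$ given by
\[
\Phi(y\,\eta_I)=y^2\,\theta_I\,\eta_I,\qquad\text{where }\theta_I=\prod_{i\in I}\theta_i.
\]
\end{definition}

It preserves degrees, doubles weights and maps $K$ into $K$. It commutes with $D$, because
\[
\kappa\Phi(y\eta_I)=\sum_{i\in I}(\theta_iy)^2\,\theta_{I\setminus\{i\}}\,\eta_{I\setminus\{i\}}=\Phi\kappa(y\eta_I).
\]

\begin{theorem}\label{null}
If $z$ is a cocycle of degree $-1$ and weight $2$ in $K^+$, then $\Phi z$ is a coboundary.
\end{theorem}

\begin{proof}
We can write $z=u+\alpha$, where $u=\sum_iu_i\eta_i$ with $u_i\in B^0_1$ and $\alpha=\sum_{i<j}\alpha_{ij}\eta_i\eta_j$ with $\alpha_{ij}\in B^1_0$. The cocycle condition says that
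\[
\kappa u=0,\qquad\delta u=\kappa\alpha,\qquad\delta\alpha=0.
\]
We will find the required primitive in a universal example.

Let $T^p$ be the commutative $\F_2$-algebra with generators $t_i$ and $u^l_i$ of weight $1$, for $0\le l\le p$, and generators $\alpha^{lm}_{ij}$ of weight $0$, for $0\le l<m\le p$. The relations are the coefficients of the equations
\[
\kappa u^l=0,\qquad u^l+u^m=\kappa\alpha^{lm},\qquad\alpha^{lm}+\alpha^{ln}+\alpha^{mn}=0
\]
in $T^p\otimes\Lambda(\eta)$, where now $\kappa\eta_i=t_i$. Order-preserving injections of the superscripts give coface homomorphisms, whose sum is a differential $\delta$ on $T^\bullet$.

A singular $p$-simplex $\gamma$ in $\Omega$ determines a homomorphism $T^p\to k[V(\gamma)]$. It sends $t_i$ to $\theta_i$, and sends the other generators to the values of $u_i$ and $\alpha_{ij}$ on the vertices and edges of $\gamma$. These homomorphisms define a map of double complexes $T^\bullet\otimes\Lambda(\eta)\to K^+$. It commutes with the operations $\Phi$ and carries the universal cocycle $u+\alpha$ to $z$. We may therefore work in $T^\bullet\otimes\Lambda(\eta)$.

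Eliminating generators gives
\[
T^p=\F_2[\,t_i,\ u^0_i,\ \alpha^{01}_{ij},\dots,\alpha^{0p}_{ij}\,]\Big/\Bigl(\sum_it_iu^0_i\Bigr).
\]
The $t_i$ form a regular sequence in the polynomial ring, and $T^p$ has a free resolution of length one over that ring. Hence every $\kappa$-cycle in $T^p\otimes\Lambda^s$ with $s\ge2$ is a $\kappa$-boundary.

Put $Z^0=\sum_{i<j}u_iu_j\eta_i\eta_j\in T^0\otimes\Lambda^2$. Then
\[
\kappa Z^0=(\kappa u)u+\sum_iu_i^2t_i\eta_i=\Phi u.
\]
The cocycle $\Phi z+DZ^0$ therefore lies in $T^1\otimes\Lambda^2$, and so equals $\kappa Z^1$ for some $Z^1\in T^1\otimes\Lambda^3$ of weight $4$. Similarly the cocycle $\Phi z+D(Z^0+Z^1)$ lies in $T^2\otimes\Lambda^3$ and equals $\kappa Z^2$. Finally $\Phi z+D(Z^0+Z^1+Z^2)$ lies in $T^3\otimes\Lambda^4$ and is the image under $\kappa$ of an element of $T^3\otimes\Lambda^5$ of weight $4$. The only such element is zero.
\end{proof}

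\section{Frobenius and derivations}

The derivations $\partial/\partial\theta_{iw}$ of $k$ act on $B$ and $K$ through their coefficients. They commute with $\delta$ and with the $x_v$, and they annihilate $y^2$ for every $y\in B^p$. We use them twice: first with $i\ge1$, and then with $i=0$.

\begin{proposition}\label{aniso}
Let $U\in K^0_1$ be a cocycle. If $\Phi U$ is a coboundary in $K$, then so is $U$.
\end{proposition}

\begin{proof}
In this proof the indices $i,j,l$ run from $1$ to $d+1$. Write $U=u+\sum_i\alpha_i\eta_i$ with $u\in B^0_1$ and $\alpha_i\in B^1_0$. Suppose that
\[
u^2+\sum_i\alpha_i^2\theta_i\eta_i=D\Bigl(\sum_iy_i\eta_i+\sum_{i<j}\mu_{ij}\eta_i\eta_j\Bigr),
\]
where $y_i\in B^0_1$ and $\mu_{ij}\in B^1_0$. Extend $\mu$ to a symmetric matrix with $\mu_{ii}=\alpha_i^2$. We then have
\begin{equation}\label{three}
u^2=\sum_j\theta_jy_j,\qquad\delta y_j=\sum_l\theta_l\mu_{jl},\qquad\delta\mu_{jl}=0.
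\end{equation}
In particular each $Y_i=y_i+\sum_j\mu_{ij}\eta_j$ is a cocycle in $K^0_1$.

Apply $\partial=\partial/\partial\theta_{iw}$ to \eqref{three}. We get
\[
x_wy_i=\sum_j\theta_j\,\partial y_j,\qquad x_w\mu_{ij}=\delta\,\partial y_j+\sum_l\theta_l\,\partial\mu_{jl},\qquad\delta\,\partial\mu_{jl}=0.
\]
Since $\partial\mu_{jj}=0$, these equations say that
\[
x_wY_i=D\Bigl(\sum_j\partial y_j\,\eta_j+\sum_{j<l}\partial\mu_{jl}\,\eta_j\eta_l\Bigr).
\]
By Theorem \ref{socle}(ii), $Y_i$ is a coboundary. Thus there are functions $c_{ij}\colon\Omega\to k$ with $y_i=\sum_jc_{ij}\theta_j$ and $\mu_{ij}=\delta c_{ij}$. It follows that
\begin{equation}\label{sq}
u^2=\sum_{i,j}c_{ij}\theta_i\theta_j.
\end{equation}

Put $\beta_{ij}=c_{ij}+c_{ji}$. We claim that $\beta=0$. The symmetry of $\mu$ gives $\delta\beta=0$, so on a given chamber $\beta$ is a constant alternating form on $k^{d+1}$. Let $p(w)=(\theta_{1w},\dots,\theta_{d+1,w})$, and let $F$ and $F_w$ be as in Proposition \ref{walls}. The chamber meets $P_F$ and each $P_{F_w}$. Comparing coefficients of $x_vx_{v'}$ in \eqref{sq} at points of these intersections, we find that $\beta(p(v),p(v'))=0$ whenever $v$ and $v'$ both lie in $F$ or both lie in some $F_w$.

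Given $v\in F$, choose $w\in F$ different from $v$. The vectors $p(v')$ with $v'\in F\cup F_w$ form a basis of $k^{d+1}$, so $p(v)$ lies in the radical of $\beta$. The radical therefore has codimension at most one. As $\beta$ is alternating, the claim follows.

We now have $u^2=\sum_ic_{ii}\theta_i^2$ and $\alpha_i^2=\delta c_{ii}$. Taking square roots gives $U=D(\sum_i\sqrt{c_{ii}}\,\eta_i)$ over the field $k^{1/2}$. Applying a $k$-linear retraction $k^{1/2}\to k$, we conclude that $U$ is a coboundary over $k$.
\end{proof}

\begin{proposition}\label{isot}
Let $W+U\eta_0$ be a cocycle in $K^+$, where $W\in K^{-1}_2$ and $U\in K^0_1$. Then $U$ is a cocycle and $\Phi U$ is a coboundary in $K$.
\end{proposition}

\begin{proof}
The coefficient of $\eta_0$ in the cocycle condition gives $DU=0$. By Theorem \ref{null} there are $Y\in K^{-1}_3$ and $Z\in K^{-2}_4$ such that $\Phi(W+U\eta_0)=D(Z+Y\eta_0)$, that is,
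\[
DY=\theta_0\,\Phi U,\qquad\Phi W=\theta_0Y+DZ.
\]
Let $\partial_w=\partial/\partial\theta_{0w}$. On $K$ this derivation commutes with $D$ and annihilates the image of $\Phi$. For distinct $v$ and $w$, the first equation therefore gives
\[
D\partial_wY=x_w\,\Phi U,\qquad D\partial_v\partial_wY=0,
\]
and the second gives
\[
x_v\,\partial_wY+x_w\,\partial_vY=\theta_0\,\partial_v\partial_wY+D\partial_v\partial_wZ.
\]
Now $\partial_v\partial_wY$ is a cocycle in $K^{-1}_3$, so it is a coboundary by Proposition \ref{acyc}. Hence $x_v\partial_wY+x_w\partial_vY$ is a coboundary. The elements $\partial_wY$ thus extend to a system of order $2$ on $\Phi U$, and Theorem \ref{socle}(iii) applies.
\end{proof}

\begin{theorem}\label{van}
$H^{-1}(K^+)_2=0$.
\end{theorem}

\begin{proof}
Let $W+U\eta_0$ be a cocycle. By Propositions \ref{isot} and \ref{aniso} we have $U=De$ for some $e\in K^{-1}_1$. Adding $D(e\eta_0)$ leaves a cocycle in $K^{-1}_2$, which is a coboundary by Theorem \ref{socle}(i).
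\end{proof}

\section{The lower bound for $g_2-g_1$}

By Theorem \ref{van}, the alternating sum in Proposition \ref{euler} has no negative term. This proves the inequality announced in the Introduction.

\begin{theorem}\label{ineq}
A simplicial $d$-polytope with $d\ge5$, having $a$ hollow facets and $b$ hollow ridges, satisfies
\[
g_2-g_1\ge3b-a.
\]
\end{theorem}

\begin{remark}
Both families in Example \ref{ex} give equality. The restriction on $d$ is necessary: the four-dimensional cross-polytope has no hollow sets, and has $g_2-g_1=-1$.
\end{remark}

\section{Motions and foldings}

We now transfer Theorem \ref{van} to the real numbers and interpret it geometrically. Let $q\colon V\to\R^{d+1}$ be a \emph{generic} placement, meaning that its coordinates are algebraically independent over $\mathbb{Q}$. Put $\hat q(w)=(q(w),1)\in\R^{d+2}$.

\begin{definition}
A \emph{motion} is a map $m\colon V\to\R^{d+1}$ such that
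\[
(m(v)-m(w))\cdot(q(v)-q(w))=0
\]
for every edge $vw$. It is \emph{trivial} on a set of vertices if it has the form $m(w)=Aq(w)+t$ on that set, with $A$ skew-symmetric. The graph is \emph{rigid} if every motion is trivial on $V$.

A \emph{folding} is a family of real numbers $\lambda_\tau$, indexed by the hollow facets, such that for every hollow ridge $\sigma$,
\[
\sum_w\lambda_{\sigma\cup\{w\}}\,\hat q(w)\in\operatorname{span}\hat q(\sigma).
\]
The sum is over the $w$ for which $\sigma\cup\{w\}$ is a hollow facet.
\end{definition}

One should think of $\lambda_\tau$ as a rate of rotation about $\tau$. The foldings are the solutions of $3b$ linear equations in $a$ unknowns.

Given $m$, put $u(w)=(m(w),-m(w)\cdot q(w))$. Then $u(w)\cdot\hat q(w)=0$, and the edge condition becomes
\[
u(v)\cdot\hat q(w)+u(w)\cdot\hat q(v)=0.
\]
Triviality on a set means that $u(w)=c\,\hat q(w)$ there, for some skew-symmetric matrix $c$ of size $d+2$.

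\begin{theorem}\label{cham}
Every motion is trivial on the vertices of each chamber.
\end{theorem}

\begin{proof}
Let $R=\Z[\theta_{iw}]$. With the usual signs, $K^+$ is defined over any $R$-algebra $R'$. Its part of weight $2$ has the form $\operatorname{Hom}_R(M,R')$, where $M$ is a complex of free $R$-modules with a finite filtration whose quotients are shifts of the singular chain complexes $C_*(\Omega_G;R)$. The Thom isomorphisms used in Proposition \ref{filt}, taken in integral homology, show that $H_*(\Omega_G;\Z)$ is finitely generated. Hence $M$ is homotopy equivalent to a finite complex of finitely generated free modules. The ranks of its matrices over $\mathbb{Q}(\theta_{iw})$ are at least their ranks over $k$. Therefore Theorem \ref{van} holds over $\R$ when the $\theta_{iw}$ are algebraically independent real numbers. By rescaling the variables $x_w$, we see that it also holds when $(\theta_{0w},\dots,\theta_{d+1,w})=\hat q(w)$.

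For a motion $m$, put $u_i=\sum_wu(w)_i\,x_w$. The equations above say that $\sum_i\theta_iu_i=0$ in $\R[X]$, so $\sum_iu_i\eta_i$ is a cocycle of degree $-1$ and weight $2$ in $K^+$. It is therefore a coboundary. This means that there is a skew-symmetric matrix of functions $c_{ij}$ on $\Omega$ with $\delta c_{ij}=0$ and $u_i=\sum_jc_{ij}\theta_j$. On a chamber $C$ this matrix has a constant value $c_C$. If $w$ is a vertex of $C$ then $C$ meets $P_w$, and the coefficient of $x_w$ gives $u(w)=c_C\,\hat q(w)$.
\end{proof}

\begin{theorem}\label{main}
For a generic placement in $\R^{d+1}$ of the vertices of a simplicial $d$-polytope with $d\ge5$, the space of motions modulo trivial motions is isomorphic to the space of foldings.
\end{theorem}

\begin{proof}
A skew-symmetric matrix of size $d+2$ which annihilates $d+1$ independent vectors is zero. By Proposition \ref{walls}, the matrices $c_C$ are therefore determined by the motion.

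An ordering $w_1,\dots,w_d$ of a hollow facet $\tau$ determines a positive side of $\tau$ in $\R^d$, and also a skew-symmetric form
\[
J_\tau(y,z)=\det(\hat q(w_1),\dots,\hat q(w_d),y,z).
\]
The skew-symmetric matrices annihilating $\hat q(\tau)$ are the multiples of $J_\tau$. If $C_+$ and $C_-$ are the chambers, possibly equal, on the positive and negative sides of $\tau$, then
\begin{equation}\label{jump}
c_{C_+}-c_{C_-}=\lambda_\tau J_\tau
\end{equation}
for a number $\lambda_\tau$ independent of the ordering.

Let $\sigma$ be an ordered hollow ridge, and order each hollow facet containing it as $(\sigma,w)$. A small suitably oriented circle around $\sigma$ crosses each of these facets once, in the positive direction. The sum of the jumps around the circle is $\sum_w\lambda_{\sigma\cup\{w\}}J_{(\sigma,w)}$, and its vanishing is exactly the condition at $\sigma$ for a folding. We thus have a linear map from motions to foldings. Since $\Omega'$ is connected, $\lambda=0$ if and only if all the $c_C$ are equal, that is, if and only if the motion is trivial.

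Conversely, let $\lambda$ be a folding. The small circles around the hollow ridges generate $H_1(\Omega';\Z)$, so the prescribed jumps add up to zero along every closed path in $\Omega'$ transverse to the hollow facets. We can therefore choose matrices $c_C$ satisfying \eqref{jump}. For $w\in V$, the set $P_w\cap\Omega'$ is connected and meets only those hollow facets which contain $w$. Hence $u(w)=c_C\,\hat q(w)$ is the same for all chambers $C$ meeting $P_w$. For an edge $vw$ some chamber meets $P_{\{v,w\}}$, so $u$ satisfies the edge condition. It gives a motion whose folding is $\lambda$.
\end{proof}

There are two simple combinatorial consequences.

\begin{corollary}
The graph of a simplicial $d$-polytope with $d\ge5$ is generically rigid in $\R^{d+1}$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item there is only one chamber;
\item no missing face has $d$ vertices, and every hollow ridge lies in at most three hollow facets.
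\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is immediate from Theorem \ref{cham}. In case (ii) each hollow facet $\tau$ contains a hollow ridge $\sigma$. Any $d+2$ or fewer of the vectors $\hat q(w)$ are independent, so the folding condition at $\sigma$ forces $\lambda_\tau=0$.
\end{proof}

The number three cannot be increased, as the free sum of a square and a $(d-2)$-simplex shows.

\section{Spheres without large missing faces}

Convexity was used only to construct the chambers and establish their properties. If there are no hollow ridges or facets, we can do without it.

\begin{theorem}
Let $L$ be an $\F_2$-homology sphere of dimension $d-1$, with $d\ge5$, having no missing face with $d-1$ or $d$ vertices. Then the graph of $L$ is generically rigid in $\R^{d+1}$, and $g_2\ge g_1$.
\end{theorem}

\begin{proof}
Take $B=k[L]$, concentrated in degree $0$. Proposition \ref{acyc} follows directly from Theorem \ref{lef}, and Proposition \ref{euler} holds with $a=b=0$.

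In the proof of Proposition \ref{hoch}, the summand indexed by $W$ is now a shift of the augmented cochain complex of $L[V\setminus W]$. The groups which must vanish are
\[
\tilde H^{q-1}(L[V\setminus W];k)\cong\tilde H_{d-q-1}(L[W];k),
\]
where $q$ is $1$ or $2$ and $|W|\le d+1-q$. A non-zero group would make $W$ a missing face with $d+1-q$ vertices. Thus Theorem \ref{socle} holds.

In Theorem \ref{null} we have $\alpha=0$, and $Z^0$ is already a primitive. In Proposition \ref{aniso} the $\alpha_i$ and $\mu_{ij}$ are zero and the $c_{ij}$ are constants; we take $F$ to be any facet of $L$ and the $F_w$ to be its neighbours. The proofs of Proposition \ref{isot} and Theorem \ref{van} are unchanged, so $H^{-1}(K^+(k[L]))_2=0$ and $g_2\ge g_1$. As in Theorem \ref{cham}, the same vanishing holds over $\R$, where it says that every motion is trivial.
\end{proof}

\begin{corollary}
For $d\ge5$, the graph of every flag $(d-1)$-sphere is generically rigid in $\R^{d+1}$.
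\end{corollary}

\end{document}
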